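\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\def\mR{{\mathbb R}}
\def\mP{{\mathbb P}}
\def\bE{{\mathbf E}}
\def\sF{{\mathscr F}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm d}
\def\Law{\mathrm{Law}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{The exceptional set for strong solvability of critical SDEs}
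\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Zhao found a divergence-free drift in $L^\infty_tL^d_x$ whose SDE with additive noise has no strong solution from one space-time point. We determine how large the set of such points can be. A divergence-free drift of norm $M$ has at most $CM^d$ exceptional points at each initial time, and its exceptional times form a null set. For large $M$ the first bound is attained up to a constant. The maximal Hausdorff dimension of the exceptional times is then one if $d=2$, and differs from one by a quantity of exact order $M^{-d}$ if $d\geq3$.

Without the divergence condition, every point can be exceptional. For each $d\geq2$ we construct a drift in $L^\infty_tL^d_x$ with weak existence and uniqueness in law from all initial data, and with no strong solution from any point on any time interval. We also give time-independent divergence-free examples in $L^{d,\infty}$. In the plane, a point vortex of any nonzero circulation is such an example.
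\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\geq2$, let $W$ be a standard Brownian motion in $\mR^d$, and let $b:[0,1]\times\mR^d\to\mR^d$ be Borel. We study the equation
\begin{equation}\label{eq:sde}
 X_t=x+\int_s^t b(u,X_u)\dd u+W_t-W_s
\end{equation}
under the condition
\[
 \|b\|:=\|b\|_{L^\infty_tL^d_x}<\infty .
\]
This norm is unchanged by the parabolic rescaling $b\mapsto\lambda b(\lambda^2t,\lambda x)$. It is the endpoint of the critical line $d/p+2/r=1$ in the scale $L^r_tL^p_x$.

Below this line, strong well-posedness is due to Krylov--R\"ockner \cite{KR}. For $d\geq3$, Krylov \cite{K21} proved it for time-independent drifts in $L^d$, and R\"ockner--Zhao \cite{RZ25} treated $C_tL^d_x$ and the interior of the line. Strong solutions also exist under small Morrey or form bounds \cite{K26,KM}, \cite[Theorem~1.2]{LZ}. None of these results covers all of $L^\infty_tL^d_x$. Beck--Flandoli--Gubinelli--Maurelli \cite{BFGM}, who solve critical equations from almost every starting point, also leave this class open.

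For divergence-free drifts in $L^\infty_tL^d_x$, weak existence and uniqueness in a Krylov class require no smallness \cite{RZ23,RZZ}, and strong well-posedness for $d\geq3$ was conjectured in \cite[Remark~1.2(ii)]{RZ25}. Luo--Zhao \cite[Theorem~1.4]{LZ} disproved the conjecture with a drift $t^{-1/2}B(x/\sqrt t)$, where $B$ is smooth and compactly supported. For this drift, strong existence fails at exactly one point, $(s,x)=(0,0)$. Earlier examples with weak uniqueness and no strong solution were given by Hess-Childs--Rowan \cite{HR} in $L^\infty_tC^{-\rho}_x\cap L^1_tC^0_x$. They carry no $L^\infty_tL^d_x$ bound.

These results do not say whether failure at the endpoint is rare or typical. We show that the answer depends on the divergence. With the divergence condition, the conjectured strong solution exists from all but finitely many points at each time, and we find the sharp size of the exceptional set. Without it, strong existence can fail everywhere.

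\subsection{Main results}

A \emph{weak solution} on $[s,T]$ is a continuous adapted process $X$ and a Brownian motion $W$ on a filtered space satisfying the usual conditions, such that $\int_s^T|b(t,X_t)|\dd t<\infty$ a.s.\ and \eqref{eq:sde} holds. It is \emph{strong} if $X$ is adapted to the completed filtration of $W_\cdot-W_s$. We call $b$ \emph{weakly well-posed} if, for all $s<T$ and $x$, a weak solution exists and all weak solutions have the same law. No Krylov estimate is imposed in this definition.

Let $\Sigma_s(b)$ be the set of $x$ for which \eqref{eq:sde} has no strong solution on $[s,1]$ whose marginal densities are bounded by a multiple of $(t-s)^{-d/2}$. Put
\[
 \cT_n(b):=\{s\in[0,1):\#\Sigma_s(b)\geq n\},\qquad n\geq1 .
\]

\begin{theorem}\label{thm:size}
For every $d\geq2$ there are $c,C>0$ such that the following holds for all $M>0$ and $n\geq1$.
\begin{enumerate}[(i)]
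\item Suppose that $\dv b=0$ and $\|b\|\leq M$. Then
\[
 \#\Sigma_s(b)\leq CM^d\quad\text{for every }s\in[0,1),
\]
and $\cT_1(b)$ is Lebesgue-null. If $d\geq3$ and $\cT_n(b)\neq\emptyset$, then
\[
 \dim_H\cT_n(b)\leq1-cnM^{-d}.
\]
\item Suppose that $M^d\geq2Cn$, and let $x_1,\dots,x_n$ be distinct points. There are a weakly well-posed drift $b$, with $\dv b=0$ and $\|b\|\leq M$, and a set $\cN\subset[0,1)$ with
\[
 \dim_H\cN\geq1-CnM^{-d}\ \text{ if }d\geq3,\qquad \dim_H\cN=1\ \text{ if }d=2,
\]
such that, for $s\in\cN$ and $i\leq n$, there is no strong solution from $(s,x_i)$ on any interval $[s,T]$, $T>s$.
\end{enumerate}
\end{theorem}

Part (ii) extends \cite[Theorem~1.4]{LZ}, in the same class of drifts, from one point to uncountably many. Part (i) shows that both the number of points and the dimension are optimal up to the values of $c$ and $C$, which we do not determine.

\begin{remark}
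The law of the strong solution in (i) is dominated by a multiple of a weak limit of the laws for mollified drifts. It therefore obeys the Gaussian upper bound of \cite{QX} and the subcritical Krylov estimates. Uniqueness in law in that class \cite{RZ23,RZZ} and Cherny's argument \cite{C} make it pathwise unique in the class. We do not use this below.
\end{remark}

The next theorem shows that nothing of part (i) survives without the divergence condition. In particular, the almost-everywhere strong solvability of \cite{BFGM} does not extend to $L^\infty_tL^d_x$, even for weakly well-posed drifts.

\begin{theorem}\label{thm:nowhere}
For every $d\geq2$ there is a weakly well-posed drift $b\in L^\infty_tL^d_x$ such that, for all $0\leq s<T\leq1$ and all $x\in\mR^d$, equation \eqref{eq:sde} has no strong solution on $[s,T]$. Each $b(t,\cdot)$ is smooth and compactly supported, and $|b(t,x)|\leq C/|x|$.
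\end{theorem}

Our last result removes the time dependence. Put $Jx:=(-x_2,x_1,0,\dots,0)$.

\begin{theorem}\label{thm:vortex}
The divergence-free drift $b(x)=KJx/|x|^2$, with $b(0)=0$, is weakly well-posed for every $K\in\mR$. It has no strong solution from the origin, on any time interval, in each of the following cases:
\begin{enumerate}[(i)]
\item $d\geq3$ and $|K|\geq K_0(d)$;
\item $d=2$ and $K\neq0$.
\end{enumerate}
\end{theorem}

These drifts lie in $L^{d,\infty}$. For $d\geq3$, this space cannot be replaced by $L^d$, by \cite{K21}, and small $K$ is excluded by Hardy's inequality and \cite[Theorem~1.2]{LZ}. In all our examples pathwise uniqueness fails as well, by the Yamada--Watanabe theorem.

\subsection{Main ideas and proof strategy}

Both parts of Theorem~\ref{thm:size} come from the entropy of a pair of solutions. For the linearized motion, the relation between Fisher information and growth of tangent vectors is due to Bedrossian--Blumenthal--Punshon-Smith \cite{BBP}, and it is central in \cite{LZ}. We apply it at finite separation, so that neither Lyapunov exponents nor SRB theory are needed.

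In Part~\ref{part:well}, we estimate the logarithmic functional of Crippa--De Lellis \cite{CD} by the geometric mean of the energy $\bE\int|b|^2\dd t$ and the entropy production. As a consequence, an exceptional point must collect a fixed amount of energy per scale. Counting this energy in space gives the bound $CM^d$, much as in Seregin's count of singular points for the Navier--Stokes equations \cite{S}. Counting it in time gives the dimension bound.

In Part~\ref{part:ill}, we use the fact that a strong solution is stable under small perturbations of the noise, as in Tsirelson's notion of cosiness \cite{T}. We take the differential rotation from \cite{LZ}. Self-similarity bounds the entropy production of the perturbed pair, whereas two nearby solutions in a strong shear must produce much entropy. The argument requires self-similarity only in law. We may therefore use a random drift, a device also found in \cite{HR}, and we attach ours to the range of a stable subordinator.

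For Theorem~\ref{thm:nowhere}, a radial attraction brings the solution to the origin at a time in a Cantor set. Short rotation pulses then enlarge perturbations from each scale to the next. We follow this growth through a negative moment of the separation, in the spirit of Baxendale--Stroock \cite{BS}.

\smallskip
\paragraph{\em Organization of the paper.}
Sections~\ref{sec:approx} and~\ref{sec:upper} prove Theorem~\ref{thm:size}(i). Section~\ref{sec:weak} establishes weak well-posedness for the examples. Section~\ref{sec:fisher} proves Theorems~\ref{thm:vortex} and~\ref{thm:size}(ii), and Section~\ref{sec:nowhere} proves Theorem~\ref{thm:nowhere}. Constants $c,C$ may change from line to line. They depend only on $d$ unless the context indicates otherwise.

\part{Well-posedness}\label{part:well}

In this part $\dv b=0$ and $\|b\|\leq M$. Changing $b$ on a null set of times, we assume that $\dv b(t)=0$ and $\|b(t)\|_d\leq M$ for every $t$. We set $b(t)=0$ for $t>1$.

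\section{Approximation and the two-point motion}\label{sec:approx}

Let $b_j:=b*_x\eta_j$, where $\eta_j\geq0$ is an even mollifier supported in $B_{1/j}$. Each $b_j$ is divergence-free and bounded together with its spatial derivatives. Write $\Phi^j_{s,t}$ for its stochastic flow and $p^j_{s,t}(x,y)$ for its transition density.

\begin{lemma}\label{lem:nash}
With $\tau:=t-s>0$, we have $p^j_{s,t}\leq C\tau^{-d/2}$ and
\begin{gather}
 \bE|b_j(t,\Phi^j_{s,t}(x))|^2\leq CM^2/\tau,\qquad
 \bE|\Phi^j_{s,t}(x)-x|\leq C(1+M)\sqrt\tau,\label{eq:moment}\\
 p^j_{s,t}(x,y)\leq C(1+M)\tau^{\frac{1-d}2}|x-y|^{-1}.\label{eq:off}
\end{gather}
\end{lemma}
\begin{proof}
The first bound is Nash's estimate. Its constant is the same for all bounded divergence-free drifts; see \cite{N,CL}. It gives $\bE|b_j(t,\Phi^j_{s,t}(x))|^d\leq CM^d\tau^{-d/2}$, and \eqref{eq:moment} follows. The adjoint kernel is the transition density for the time reversal of $-b_j$, so it satisfies the same bounds. Apply the Chapman--Kolmogorov equation at time $(s+t)/2$. The intermediate point is at distance at least $|x-y|/2$ from $x$ or from $y$. Estimate the corresponding factor by Markov's inequality and the other by its supremum. This proves \eqref{eq:off}.
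\end{proof}

For $\delta>0$ put $\phi_\delta(z):=\frac12\log(1+|z|^2/\delta^2)$, so that $|\nabla\phi_\delta(z)|\leq\min\{|z|^{-1},\delta^{-1}\}$.

\begin{lemma}\label{lem:two}
Let $X_t=\Phi^j_{t_0,t}(X_{t_0})$ and $Y_t=\Phi^k_{t_0,t}(Y_{t_0})$. Suppose that $(X_{t_0},Y_{t_0})$ is independent of the later Brownian increments, has a finite first moment, and has a density bounded by $e^N$. Put $Z:=Y-X$ and
\[
 \cE:=\bE\int_{t_0}^{t_1}\bigl(|b_j(t,X_t)|^2+|b_j(t,Y_t)|^2\bigr)\dd t .
\]
Then
\begin{align*}
 \bE\phi_\delta(Z_{t_1})\leq\bE\phi_\delta(Z_{t_0})
 &+\cE^{\frac12}\bigl(N+C+\bE|X_{t_1}|+\bE|Y_{t_1}|\bigr)^{\frac12}\\
 &+\delta^{-1}\bE\int_{t_0}^{t_1}|b_k-b_j|(t,Y_t)\dd t .
\end{align*}
\end{lemma}
\begin{proof}
By approximation, we may take the initial density in $C_c^\infty$. The density $g$ of $(X_t,Z_t)$ is then smooth and rapidly decreasing in space, and
\[
 \partial_tg+b_j(x)\cdot\nabla_xg+\bigl(b_k(x+z)-b_j(x)\bigr)\cdot\nabla_zg=\tfrac12\Delta_xg .
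\]
The transport field is divergence-free in $(x,z)$. Put $H(t):=-\int g\log g$. Testing with $\log(g+\eps)$ and letting $\eps\downarrow0$, we obtain
\begin{equation}\label{eq:ent}
 2\int_{t_0}^{t_1}\|\nabla_x\sqrt g\|_2^2\dd t=H(t_1)-H(t_0)\leq N+C+\bE|X_{t_1}|+\bE|Y_{t_1}| .
\end{equation}
Here $H(t_0)\geq-N$, and $H(t_1)$ is bounded by comparing $g$ with the probability density proportional to $e^{-|x|-|x+z|}$.

A translation in $x$ moves the increment of $b_j$ onto $g$:
\[
 \bE\bigl[\nabla\phi_\delta(Z)\cdot(b_j(Y)-b_j(X))\bigr]
 =\iint\nabla\phi_\delta(z)\cdot b_j(x)\bigl(g(x-z,z)-g(x,z)\bigr)\dd x\dd z .
\]
Factor the last bracket as a difference of squares. For each $z$,
\[
 \|\sqrt g(\cdot-z,z)-\sqrt g(\cdot,z)\|_2\leq|z|\,\|\nabla_x\sqrt g(\cdot,z)\|_2 .
\]
By Cauchy--Schwarz and $|z||\nabla\phi_\delta(z)|\leq1$, the double integral is at most
\[
 \bigl(2\bE|b_j(X)|^2+2\bE|b_j(Y)|^2\bigr)^{\frac12}\|\nabla_x\sqrt g\|_2 .
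\]
Since $\dot Z=b_j(Y)-b_j(X)+(b_k-b_j)(Y)$, integration in time and \eqref{eq:ent} finish the proof.
\end{proof}

\begin{lemma}\label{lem:flow}
For $t_0<t_1$, the maps $\Phi^j_{t_0,t_1}$ converge locally in $(\mathrm dx\times\mP)$-measure to a map $\Phi_{t_0,t_1}$, measurable in $x$ and in the Brownian increments on $[t_0,t_1]$.

Suppose that random variables $\xi^j$ are independent of these increments, have uniformly bounded densities, and converge in law to $\xi$ jointly with $W$. Then $\Phi^j_{t_0,t_1}(\xi^j)$ converges in law to $\Phi_{t_0,t_1}(\xi)$, jointly with $(\xi^j,W)$. The same holds for several initial variables at once.
\end{lemma}
\begin{proof}
Let $\xi$ be uniform on a fixed ball, and let $\xi':=\xi+\delta\upsilon$, where $\upsilon$ is independent and uniform on $B_1$. Apply Lemma~\ref{lem:two} to this pair. The flows preserve volume, so the marginal densities stay bounded. Hence $\cE$ is bounded, and the last term in Lemma~\ref{lem:two} tends to zero as $j,k\to\infty$. Also $N=d\log(1/\delta)+O(1)$. For $\eta>0$ and small $\delta$ we get
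\[
 \limsup_{j,k\to\infty}\mP\bigl(|\Phi^j_{t_0,t_1}(\xi)-\Phi^k_{t_0,t_1}(\xi')|>\eta\bigr)
 \leq\frac{C\sqrt{\log(1/\delta)}}{\log(\eta/\delta)},
\]
with $C$ independent of $\delta$. Use this for the index pairs $(j,k)$ and $(k,k)$, and let $\delta\downarrow0$. It follows that $\Phi^j_{t_0,t_1}(\xi)$ is Cauchy in probability.

The convergence in probability is uniform over tight families of initial laws with a common density bound. Each $\Phi^k_{t_0,t_1}$ is continuous in the initial point and the Brownian path. Replacing $\Phi^j$ by $\Phi^k$, and letting first $j$ and then $k$ tend to infinity, proves the second assertion.
\end{proof}

\section{Strong solutions and the size of the exceptional set}\label{sec:upper}

\subsection{A criterion for strong solvability}

Put $\kappa:=1/(800d)$.

\begin{proposition}\label{prop:crit}
Let $X^j_t:=\Phi^j_{s,t}(x)$. Suppose that, along some sequence $\tau\downarrow0$,
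\begin{equation}\label{eq:crit}
 \limsup_{j\to\infty}\bE\int_{s+\tau}^1|b_j(t,X^j_t)|^2\dd t\leq\kappa\log(1/\tau).
\end{equation}
Then $x\notin\Sigma_s(b)$.
\end{proposition}
\begin{proof}
We write the proof for $s=0$.

\emph{A weak limit.} By \eqref{eq:moment}, $\bE\int_0^1|b_j(t,X^j_t)|^{3/2}\dd t$ is bounded. Hence $(X^j,W)$ converges in law along a subsequence to some $(X,W)$, and $X_t$ has a density bounded by $Ct^{-d/2}$. The estimate
\[
 \bE\int_0^1|f(t,X_t)|\dd t\leq C\int_0^1t^{-\frac12}\|f(t)\|_d\dd t
\]
thus holds for $X$ and for every $X^j$. Applying it to $f=b_j-b_k$ and $f=b-b_k$, with $k$ large, shows that $(X,W)$ is a weak solution. By Lemma~\ref{lem:flow},
\begin{equation}\label{eq:flow}
 X_{t_1}=\Phi_{t_0,t_1}(X_{t_0})\quad\text{a.s.},\qquad 0<t_0<t_1\leq1 .
\end{equation}

\emph{Conditionally independent copies.} Fix $t,\eta>0$ and take $\tau<t$ in the given sequence. Apply Lemma~\ref{lem:two} on $[\tau,t]$, with $k=j$ and $\delta=\sqrt\tau$, to $X^j_\tau$ and an independent copy of it. By Lemma~\ref{lem:nash}, the initial term is bounded and $N=d\log(1/\tau)+C$. By \eqref{eq:crit}, $\limsup_j\cE\leq2\kappa\log(1/\tau)$. Since $\sqrt{2\kappa d}=1/20$,
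\[
 \limsup_j\bE\phi_\delta(Z_t)\leq\bigl(\tfrac1{20}+o(1)\bigr)\log(1/\tau),\qquad\tau\downarrow0 .
\]
On $\{|Z_t|>\eta\}$ we have $\phi_\delta(Z_t)\geq\frac12\log(1/\tau)+\log\eta$. Let $\xi$ have the law of $X_\tau$ and be independent of everything else. Lemma~\ref{lem:flow} and \eqref{eq:flow} give
\[
 \mP\bigl(|X_t-\Phi_{\tau,t}(\xi)|>\eta\bigr)\leq\tfrac1{10}+o(1).
\]
Let $Y$ be a conditionally independent copy of $X$ given $W$. The same bound holds for $Y$, with the same $\xi$. Letting $\tau\downarrow0$ and then $\eta\downarrow0$, we conclude that
\begin{equation}\label{eq:atom}
 \mP(X_t=Y_t)\geq4/5 .
\end{equation}

\emph{Selection of an atom.} We now use positive rational times. The measure $\pi_t:=\Law(X_t\mid W)$ depends only on $W$ up to time $t$. Let $m_t$ be the mass of its largest atom. Then $m_t\geq\sum_y\pi_t(\{y\})^2$, so $\bE m_t\geq4/5$ by \eqref{eq:atom}. By \eqref{eq:flow}, $\pi_{t_1}$ is an image of $\pi_{t_0}$, so $m_t$ is nondecreasing. By Blumenthal's law, its limit as $t\downarrow0$ is deterministic. Thus $m_t\geq4/5$ a.s.\ for every $t$.

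Let $\bar X_t$ be the location of this atom. An atom of mass greater than $1/2$ is unique, so $\bar X_{t_1}=\Phi_{t_0,t_1}(\bar X_{t_0})$. The events $\{X_t=\bar X_t\}$ therefore increase with $t$, and
\[
 \mP\bigl(X_t=\bar X_t\text{ for all rational }t>0\mid W\bigr)\geq4/5\quad\text{a.s.}
\]
Since $\bar X$ is a function of $W$, it a.s.\ extends to a continuous path solving \eqref{eq:sde}. This solution is adapted to $W$, and $\Law(\bar X)\leq\frac54\Law(X)$, which gives the density bound.
\end{proof}

\subsection{Counting exceptional points and times}

\begin{proof}[Proof of Theorem~\ref{thm:size}(i)]
For $U\subset\mR^d$ define
\[
 e(t,\tau;U):=\tau^{1-\frac d2}\int_U|b(t,y)|^2\1_{\{2\tau|b(t,y)|^2>\kappa\}}\dd y,
 \qquad e(t,\tau):=e(t,\tau;\mR^d).
\]
Chebyshev's inequality gives $e(t,\tau)\leq CM^d$.

Fix $\theta>0$, $j>2/\theta$ and $t=s+\tau$. By Jensen's inequality, $\bE|b_j(t,X^j_t)|^2\leq\int|b(t)|^2q$, where $q:=p^j_{s,t}(x,\cdot)*\eta_j$ is a probability density. We have $q\leq C\tau^{-d/2}$, and \eqref{eq:off} gives $q\leq C_{M,\theta}\tau^{(1-d)/2}$ outside $B_\theta(x)$. Hence
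\[
 \bE|b_j(t,X^j_t)|^2\leq\frac\kappa{2\tau}+\frac C\tau\,e(t,\tau;B_\theta(x))+C_{M,\theta}\,\tau^{-\frac12}.
\]
If $x\in\Sigma_s(b)$, then \eqref{eq:crit} fails for all small $\tau$. Given $n$ such points, choose $\theta$ so that their balls are disjoint, and add the resulting inequalities. For every $s\in\cT_n(b)$ we obtain
\begin{equation}\label{eq:need}
 \int_{\tau_0}^1e(s+\tau,\tau)\frac{\mathrm d\tau}\tau\geq cn\log(1/\tau_0)\quad\text{for all small }\tau_0,
\end{equation}
where $c$ depends only on $d$. In particular, $n\leq CM^d$.

\emph{The case $d=2$.} Here
\[
 e(t,\tau)\leq4\|b(t)-b(s)\|_2^2+4\int|b(s)|^2\1_{\{8\tau|b(s)|^2>\kappa\}} .
\]
If $s$ is a Lebesgue point of $t\mapsto b(t)\in L^2$, then $\int_h^{2h}e(s+\tau,\tau)\tau^{-1}\dd\tau\to0$ as $h\downarrow0$, and \eqref{eq:need} fails. Thus $\cT_1(b)$ is null.

\emph{The case $d\geq3$.} Put $e_k(t):=\sup\{e(t,\tau):2^{-k-1}\leq\tau\leq2^{-k}\}$. Summing a geometric series, we find
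\[
 \sum_{k\geq0}e_k(t)\leq\int|b(t)|^2\sum_{2^k<2|b(t)|^2/\kappa}2^{(k+1)(\frac d2-1)}\leq CM^d=:Q .
\]
For $s\in[0,1)$, let $A_k(s)$ be $2^k$ times the integral of $e_k$ over the union of the dyadic interval of length $2^{-k}$ containing $s$ and its right neighbour. The sequence $(A_k)$ is adapted to the dyadic filtration. The mean of $\sum_{k\geq l}A_k$ on any dyadic interval of length $2^{-l}$ is at most $4Q$. Expanding powers and conditioning successively, as in Khas'minskii's lemma, gives $\int_0^1(\sum_kA_k)^i\leq i!\,(4Q)^i$. Therefore
\[
 \int_0^1\exp\Bigl(\frac1{8Q}\sum_kA_k(s)\Bigr)\dd s\leq2 .
\]
By \eqref{eq:need} with $\tau_0=2^{-N}$, each $s\in\cT_n(b)$ lies in $\{\sum_{k<N}A_k\geq cnN/2\}$ for all large $N$. This set consists of at most $2^{N+1}\exp(-cnN/(16Q))$ dyadic intervals of length $2^{-N}$. The dimension bound follows, and it implies that $\cT_1(b)$ is null.
\end{proof}

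\part{Ill-posedness}\label{part:ill}

\section{Radial and rotational drifts}\label{sec:weak}

Our examples are built from drifts of the following form, defined for $t\geq0$.

\begin{assumption}\label{aspt}
The drift is Borel, smooth in $x\neq0$, vanishes at $x=0$, and
\[
 b(t,x)=-a(t,|x|)\frac x{|x|}+\omega(t,|x|)Jx,\qquad
 \sup_{t,x}\bigl(|x||b|+|x|^2|\nabla b|\bigr)<\infty .
\]
The function $v(t,r):=\frac{d-1}{2r}-a(t,r)$ is nonincreasing in $r$, and
\begin{equation}\label{eq:v}
 \frac1{4r}\leq v(t,r)\leq\frac{d-1}{2r}.
\end{equation}
\end{assumption}

If $a=0$, such a drift is divergence-free.

\begin{proposition}\label{prop:weak}
Under Assumption~\ref{aspt}, $b$ is weakly well-posed. For every solution, $R:=|X|$ satisfies
\begin{equation}\label{eq:radial}
 \mathrm dR_t=v(t,R_t)\dd t+\mathrm d\beta_t
\end{equation}
for a one-dimensional Brownian motion $\beta$. From any stopping time on, $R$ lies between the Bessel processes of dimensions $3/2$ and $d$ with the same initial value and noise.

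If $a=0$ and $x=0$, then $X$ never returns to the origin and $X_t$ has law $N(0,(t-s)I)$.
\end{proposition}
\begin{proof}
\emph{Existence.} By \eqref{eq:v}, $\bE|X_t|^2\leq|x|^2+d(t-s)$, and
\[
 \bigl(\tfrac12\Delta+b\cdot\nabla\bigr)(\eps^2+|x|^2)^{\frac38}\geq\tfrac3{32}(\eps^2+|x|^2)^{-\frac58}.
\]
It\^o's formula and localization show that every solution satisfies
\begin{equation}\label{eq:neg}
 \bE\int_s^T|X_t|^{-\frac54}\dd t\leq C(d,x,T).
\end{equation}
The bounded drifts $b\1_{\{|x|>1/j\}}$ also satisfy \eqref{eq:v}. Their solutions, given by Girsanov's theorem, obey \eqref{eq:neg} uniformly in $j$. This yields tightness and uniform integrability of the drifts. Since $b(t,\cdot)$ is continuous off the origin, every limit is a weak solution.

\emph{The radius.} Put $\vartheta:=X/|X|$ and $\beta:=\int\vartheta\cdot\mathrm dW$. Apply It\^o's formula to $(\eps^2+|X|^2)^{1/2}$ and let $\eps\downarrow0$, using \eqref{eq:neg}. This gives \eqref{eq:radial}. The difference of two solutions of \eqref{eq:radial} with the same noise is absolutely continuous. Monotonicity of $v$ therefore gives pathwise uniqueness, and \eqref{eq:v} gives the comparison. In particular, $R$ is a fixed function of $\beta$.

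Suppose that $R_g=0$. Starting from the last time before $g+h$ at which $R\leq\sqrt h$, we see that $R_{g+h}\leq d\sqrt h+\operatorname{osc}_{[g,g+h]}\beta$. By L\'evy's modulus of continuity, $R_{g+h}^2=O(h\log(1/h))$. Hence a.s.
\begin{equation}\label{eq:clock}
 \int_g^{g+h}R_t^{-2}\dd t=\infty\quad\text{for every zero $g$ of $R$ and every $h>0$.}
\end{equation}

\emph{The angle.} With an independent real Brownian motion $\beta'$, define
\[
 \mathrm d\widehat W:=(I-\vartheta\vartheta^\top)\dd W+\vartheta\dd\beta'.
\]
Then $(\beta,\widehat W)$ is a Brownian motion in $\mR^{d+1}$, so $\widehat W$ remains Brownian after conditioning on the whole path of $\beta$. Where $R>0$,
\[
 \mathrm d\vartheta=R^{-1}(I-\vartheta\vartheta^\top)\dd\widehat W-\tfrac{d-1}2R^{-2}\vartheta\dd t+\omega(t,R)J\vartheta\dd t .
\]
Given $\beta$, the angle is thus a spherical Brownian motion with clock $\int R^{-2}$, composed with the deterministic rotation $\exp(J\int\omega)$. If an excursion begins at a zero $g$, then \eqref{eq:clock} and convergence to equilibrium on the sphere show that $\vartheta_t$, for $t$ in this excursion, is conditionally uniform and independent of the path up to $g$. This determines the conditional finite-dimensional distributions of $X$, and proves uniqueness in law.

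If $a=0$ and $x=0$, the radius is a Bessel process of dimension $d$, and the angle at a fixed time is uniform and independent of it. This proves the last assertion.
\end{proof}

If a strong solution $F(W)$ exists, then $F(W')$ is a solution for any other Brownian motion $W'$. All our nonexistence proofs contradict the following fact.

\begin{lemma}\label{lem:stable}
Let $F$ be a Borel map of $C([s,T];\mR^d)$ into itself. If Brownian motions $W^j$ converge to $W$ uniformly in probability, then $F(W^j)\to F(W)$ uniformly in probability.
\end{lemma}
\begin{proof}
By Lusin's theorem, $F$ is uniformly continuous on a compact set of Wiener measure arbitrarily close to one. Both $W^j$ and $W$ lie in this set with high probability, uniformly in $j$.
\end{proof}

\section{Fisher information and the divergence-free examples}\label{sec:fisher}

In this section Assumption~\ref{aspt} holds with $a=0$, and $(s,x)=(0,0)$. The solution never returns to the origin, and $b$ is locally Lipschitz elsewhere. Consequently, a strong solution up to any a.s.\ positive stopping time extends to a strong solution on $[0,\infty)$. In that case we call $b$ \emph{strongly solvable}, and write $F$ for the solution map.

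\subsection{Entropy production}

Let $b$ be strongly solvable, and let $\widetilde W$ be a Brownian motion independent of $W$. For $\eps\in\{1/4,1/5,\dots\}$ put
\[
 X:=F(W),\qquad Y:=F\bigl(\sqrt{1-\eps^2}\,W+\eps\widetilde W\bigr),\qquad Z:=(Y-X)/\eps .
\]
The pair $(X,Z)$ solves an SDE with the divergence-free drift
\[
 \bigl(b(t,x),\ \eps^{-1}[b(t,x+\eps z)-b(t,x)]\bigr).
\]
Its noise has a constant covariance matrix with eigenvalues in $[1/2,2]$. Let $f_t$ be the density of $(X_t,Z_t)$, whose existence is shown below. For $U\subset(0,\infty)\times\mR^d$ define
\[
 \cI_\eps(U):=\iint_U\int_{\mR^d}\frac{|\nabla_{x,z}f_t(x,z)|^2}{f_t(x,z)}\dd z\dd x\dd t,
 \qquad \Gamma:=8d\log8 .
\]

\begin{lemma}\label{lem:budget}
Let $b$ be a random drift as above, independent of the noises, such that $8b(64t,8x)$ has the same law as $b$. If $b$ is a.s.\ strongly solvable, then
\[
 \bE\liminf_{\eps\to0}\cI_\eps([1,2]\times\mR^d)\leq\Gamma .
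\]
Here $\cI_\eps$ is computed for a fixed realization of $b$, and $\bE$ averages over realizations.
\end{lemma}
\begin{proof}
The law of $(X,W)$ is the limit of the Girsanov approximations in Proposition~\ref{prop:weak}, so it depends measurably on $b$. Hence so do strong solvability and the quantities below.

Fix a realization and $\eps$. From time $1/2$ on, cut $\omega$ off smoothly in $\{r\leq1/j\}$. The modified pair has a bounded, Lipschitz, divergence-free drift. By Nash's estimate, its density is bounded by a dimensional constant on $[1,64]$. Its entropy increases at a rate at least $\frac14\int|\nabla f|^2/f$, by the lower bound on the covariance.

Neither $X$ nor $Y$ returns to the origin, so the modified pair equals $(X,Z)$ on $[1,64]$ with probability tending to one. The densities therefore converge in $L^1$. They are uniformly bounded and have bounded second moments, so their entropies converge to $H(t;b):=-\int f_t\log f_t$. Moreover, $|H(t;b)|\leq C(d,\eps)$ for $1\leq t\leq64$. Lower semicontinuity of Fisher information gives
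\[
 \cI_\eps([1,64]\times\mR^d)\leq4\bigl(H(64;b)-H(1;b)\bigr).
\]
By scaling, $H(64;b)=H(1;8b(64\,\cdot,8\,\cdot))+2d\log8$. Take expectations and apply Fatou's lemma.
\end{proof}

\subsection{A lower bound in a shear}

Put $\cD_r:=\{r<|x|<2r\}$.

\begin{proposition}\label{prop:shear}
For every $\Lambda_0\geq1$ there is $\eta=\eta(d,\Lambda_0)>0$ with the following property. Let $0<r\leq1$, let $I\subset[1,2]$ be an interval, and let $I'\subset I$ be Borel with $|I'|\geq|I|/2>0$. Suppose that $b$ is strongly solvable and
\[
 b(t,x)=K\1_{I'}(t)\,Jx/|x|^2\quad\text{on }I\times\cD_r .
\]
Put $\Lambda:=|I|^{-1}r^{2-d}\liminf_{\eps\to0}\cI_\eps(I\times\cD_r)$. Then
\[
 \Lambda\geq\Lambda_0\qquad\text{or}\qquad\sqrt\Lambda+r^2/|I|\geq\eta|K| .
\]
\end{proposition}
\begin{proof}
Assume that $\Lambda<\Lambda_0$, and let $\eps\to0$ along a sequence realizing the lower limit.

\emph{The limiting measure.} On $\cD_1\times\mR^d$ put
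\[
 g_\eps(x,z):=\frac{r^d}{|I'|}\int_{I'}f_t(rx,rz)\dd t .
\]
Since $X_t\sim N(0,tI)$, the $x$-marginal of $g_\eps$ lies between two positive dimensional constants. By Cauchy--Schwarz, $\|\nabla g_\eps\|_1\leq C\sqrt\Lambda+o(1)$.

Push $g_\eps$ forward by $z\mapsto\zeta(z):=z/\sqrt{1+|z|^2}$, and let $\nu$ be a weak limit point on $\cD_1\times\overline B_1$. Its $x$-marginal has the same bounds. For $\varphi\in C_c^\infty(\cD_1\times\overline B_1)$ and $\delta\leq1/2$,
\begin{equation}\label{eq:bv}
 \Bigl|\int\nabla_x\varphi\dd\nu\Bigr|\leq C\sqrt{\Lambda_0}\,\|\varphi\|_\infty,\qquad
 \nu(|\zeta|<\delta)\leq C\sqrt{\Lambda_0}\,\delta .
\end{equation}
The second bound follows from $\int_{\{|z_1|<2\delta\}}g_\eps\leq4\delta\|\partial_{z_1}g_\eps\|_1$.

\emph{Approximate invariance.} Let $B(x):=Jx/|x|^2$. In the variables $(x,\zeta)$, the system $\dot x=B(x)$, $\dot z=\nabla B(x)z$ has generator
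\[
 \cB:=B\cdot\nabla_x+\bigl(\nabla B\,\zeta-(\zeta\cdot\nabla B\,\zeta)\zeta\bigr)\cdot\nabla_\zeta .
\]
This field is smooth on $\cD_1\times\overline B_1$, tangent to $\{|\zeta|=1\}$, and preserves $|x|$.

Apply It\^o's formula to $\varphi(X_t/r,\zeta(Z_t/r))$ on $I$ and take expectations. The endpoint terms are at most $C_\varphi r^d$. After one integration by parts, the second-order term is at most
\[
 C_\varphi r^{-1}(|I|r^d)^{\frac12}\cI_\eps(I\times\cD_r)^{\frac12}
 =C_\varphi|I|r^{d-2}\bigl(\sqrt\Lambda+o(1)\bigr).
\]
In the drift term we replace $\eps^{-1}(b(Y)-b(X))$ by $\nabla b(X)Z$. The $z$-gradient of the test function is $O(1/|z|)$. On its support, the error is therefore bounded by a multiple of
\[
 |b(t,Y_t)-b(t,X_t)-\nabla b(t,X_t)(Y_t-X_t)|\big/|Y_t-X_t| .
\]
This tends to zero in probability by Lemma~\ref{lem:stable}. It is at most $C_{b,r}(1+|Y_t|^{-1})$, which is bounded in $L^{3/2}$ because $Y_t$ is Gaussian. Hence the drift term converges to $K|I'|r^{d-2}\int\cB\varphi\dd\nu$, and
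\begin{equation}\label{eq:almost}
 |K|\,\Bigl|\int\cB\varphi\dd\nu\Bigr|\leq C_\varphi\bigl(\sqrt\Lambda+r^2/|I|\bigr),
\end{equation}
where $C_\varphi$ depends only on $d$ and $\varphi$.

\emph{Compactness.} Suppose that no $\eta$ works. Then there is a sequence of such data with $(\sqrt\Lambda+r^2/|I|)/|K|\to0$. A weak limit of the corresponding measures, again called $\nu$, satisfies \eqref{eq:bv} and the marginal bounds. By \eqref{eq:almost}, it is invariant under the flow $(x_t,\zeta_t)$ of $\cB$. This flow is explicit:
\begin{gather*}
 x_t=e^{tJ/|x|^2}x,\qquad \zeta_t=\frac{w_t}{\sqrt{1-|\zeta|^2+|w_t|^2}},\\
 w_t:=e^{tJ/|x|^2}\bigl(\zeta-2t|x|^{-4}(x\cdot\zeta)Jx\bigr).
\end{gather*}
We have $x_t\cdot w_t=x\cdot\zeta$, and $|w_t|\to\infty$ if $(x\cdot\zeta)Jx\neq0$. Thus $x_t\cdot\zeta_t\to0$ whenever $Jx\neq0$, which holds $\nu$-a.e. Invariance and dominated convergence give $x\cdot\zeta=0$ $\nu$-a.e.

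Let $0\leq\chi\in C_c^\infty(\cD_1)$ and $N>0$. On $\{x\cdot\zeta=0\}$, the $x$-divergence of $\chi(x)\sin(Nx\cdot\zeta)\zeta$ equals $N\chi|\zeta|^2$. The first bound in \eqref{eq:bv} shows that $N\int\chi|\zeta|^2\dd\nu$ is bounded in $N$. Hence $\zeta=0$ $\nu$-a.e. The second bound then forces $\nu=0$, contrary to the lower bound on its marginal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vortex}]
Weak well-posedness is Proposition~\ref{prop:weak}. Suppose that $b$ is strongly solvable. It is scale invariant, so Lemma~\ref{lem:budget} applies. We use Proposition~\ref{prop:shear} with $I=I'=[1,2]$.

For $r=1$ and $\Lambda_0=\Gamma+1$ we get $\eta|K|\leq\sqrt\Gamma+1$, which proves (i). If $d=2$ and $K\neq0$, take $\Lambda_0=1$. For all small $r$,
\[
 \liminf_{\eps\to0}\cI_\eps([1,2]\times\cD_r)\geq\min\{1,\eta^2K^2/4\}.
\]
Summing over disjoint annuli contradicts Lemma~\ref{lem:budget}, and proves (ii).
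\end{proof}

\subsection{Many exceptional times}

Let $S$ be a stable subordinator of index $\alpha\in[1/2,1)$, let $\cZ$ be the closure of its range, and put $G(t):=t-\sup(\cZ\cap[0,t])$. We use the following classical facts; see \cite[Chapter~III]{B}. The set $\cZ$ is Lebesgue-null and scale invariant in law. The inverse of $S$ is a.s.\ locally H\"older continuous of every order less than $\alpha$. Finally, $G(t)/t$ has density
\[
 \pi^{-1}\sin(\pi\alpha)\,u^{-\alpha}(1-u)^{\alpha-1},\qquad 0<u<1 .
\]
This law decreases stochastically in $\alpha$, and $\sin(\pi\alpha)\leq\pi(1-\alpha)$. Therefore
\begin{equation}\label{eq:arcsine}
 \mP\bigl(G(t)\leq t/4\bigr)\geq\tfrac13,\qquad
 \mP\bigl(G(t)\leq ut\bigr)\leq2u^{1-\alpha}\quad(u\leq\tfrac12).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:size}(ii)]
Choose $\omega_0\in C_c^\infty((1/2,4))$ with $\omega_0(r)=r^{-2}$ on $[1,2]$, and put $r_k:=8^{-k}$. Let $L:=\lceil1/(1-\alpha)\rceil$ if $d\geq3$, and $L:=0$ if $d=2$. Define
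\[
 b(t,x):=K\sum_{k\in\mathbb Z}\1_{\{64^{-L}\leq G(t)/r_k^2<64\}}\;r_k^{-2}\,\omega_0(|x|/r_k)\,Jx .
\]
The terms have disjoint spatial supports, and at most $L+1$ of them are present at any time. Thus Assumption~\ref{aspt} holds with $a=0$, and
\begin{equation}\label{eq:norm}
 \|b(t)\|_d^d\leq CK^d(L+1).
\end{equation}
The law of $b$ has the invariance required in Lemma~\ref{lem:budget}. Take $\Lambda_0:=301\Gamma$ and fix $K$ with $\eta(d,\Lambda_0)K>\sqrt{\Lambda_0}+1$. Then $K$ depends only on $d$, and Proposition~\ref{prop:shear} gives $\Lambda\geq\Lambda_0$ whenever $r^2\leq|I|$.

\emph{Failure at time zero.} Suppose that $b$ is a.s.\ strongly solvable.

If $d\geq3$, take $r=1$, $I=[1,2]$ and $I'=\{t\in I:G(t)\geq64^{-L}\}$. By \eqref{eq:arcsine}, $\bE|I\setminus I'|\leq1/32$. Hence $|I'|\geq1/2$ with probability at least $15/16$. On this event $\liminf\cI_\eps([1,2]\times\mR^d)\geq\Lambda_0$.

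If $d=2$, then $\cZ$ meets $[1,4/3]$ with probability at least $1/3$, by \eqref{eq:arcsine}. On this event, the gaps of $\cZ$ that begin in $[1,2)$, truncated at time $2$, have total length at least $2/3$. In such a gap with left endpoint $g$, the intervals $[g+r_k^2,g+64r_k^2)$ contained in it cover at least the fraction $1/64$. We can thus select finitely many of these disjoint intervals with total length at least $1/100$. Apply Proposition~\ref{prop:shear} to each of them, with $I'=I$ and $r=r_k$. Since $r^{d-2}=1$, summation gives $\liminf\cI_\eps([1,2]\times\mR^2)\geq\Lambda_0/100$.

In both cases the expectation in Lemma~\ref{lem:budget} is at least $\Lambda_0/300>\Gamma$. Hence $b$ fails to be strongly solvable with positive probability.

\emph{Failure at many times.} For each $u\geq0$, the drift $b(S_u+\cdot,\cdot)$ has the same law as $b$. By Fubini's theorem, there is a realization of $S$, with the H\"older property above, and a bounded set $U$ of positive measure such that $b(S_u+\cdot,\cdot)$ is not strongly solvable for any $u\in U$. Fix this realization and put $\cN:=S(U)$. The inverse of $S$ maps $\cN$ onto $U$, so $\dim_H\cN\geq\alpha$. After a parabolic rescaling, $\cN\subset[0,1)$.

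If $d=2$, neither \eqref{eq:norm} nor the bound in Assumption~\ref{aspt} depends on $\alpha$. We place rescaled examples with $\alpha\uparrow1$ on disjoint time intervals, and obtain a single drift with $\dim_H\cN=1$.

\emph{Several points.} Let $0\leq\chi\leq1$ be a smooth radial cutoff, equal to one near the origin, whose translates by $x_1,\dots,x_n$ have disjoint supports. Put
\[
 \widetilde b(t,x):=\sum_{i=1}^n(\chi b)(t,x-x_i).
\]
This drift is divergence-free. It is bounded away from the $x_i$, and it agrees locally with translates of $\chi b$, which satisfies Assumption~\ref{aspt}. Localization by exit times shows that it is weakly well-posed. A strong solution from $(s,x_i)$ would give one for $b$ from $(s,0)$ up to a positive stopping time. This is impossible for $s\in\cN$.

By \eqref{eq:norm}, $\|\widetilde b\|^d\leq Cn$ if $d=2$, and $\|\widetilde b\|^d\leq Cn/(1-\alpha)$ if $d\geq3$. In the second case choose $\alpha:=1-CnM^{-d}$, which is at least $1/2$.
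\end{proof}

\section{Failure of strong solvability from every point}\label{sec:nowhere}

\subsection{The blocks}

We define a drift $b^*$ on $[0,1]$. It depends on parameters $m\geq6$, $A\geq16d$, $K>0$ and $0<\tau\leq1/4$, which will be chosen in this order. Put
\[
 h:=\frac1{2m},\qquad\lambda^2:=\frac h{8d},\qquad\text{so that }\lambda\leq\tfrac18 .
\]
Divide $[0,1/2]$ into $m$ \emph{cells} of length $h$. The final subinterval of length $\lambda^2$ in each cell is a \emph{child} of $[0,1]$. In the interior of the rest of each cell, choose a closed nowhere dense set of measure $h-2\lambda^2$. Let $E_a$ be the union of these sets. Choose also a closed nowhere dense set $E_p\subset[1-\tau,1]$ of positive measure.

Let $v_0$ be smooth and nonincreasing on $(0,\infty)$ and satisfy \eqref{eq:v}. We require that $v_0(r)=\frac1{4r}$ on $[\lambda,1]$, and that $v_0(r)=\frac{d-1}{2r}$ near zero and on $[4d,\infty)$. Let $\omega_A$ be smooth, with $\omega_A(r)=r^2$ on $[0,A]$ and $\omega_A=0$ on $[2A,\infty)$. Set
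\[
 b^*(t,x):=\begin{cases}
 \bigl(v_0(|x|)-\frac{d-1}{2|x|}\bigr)\frac x{|x|},&t\in E_a\quad\text{(attraction)},\\[4pt]
 |E_p|^{-1}K\omega_A(|x|)Jx,&t\in E_p\quad\text{(pulse)}.
 \end{cases}
\]
Repeat the construction in each child, rescaling time by $\lambda^2$, space by $\lambda$ and the drift by $\lambda^{-1}$, and continue indefinitely. At all remaining times put $b^*=0$. The descendants of $[0,1]$ of generation $k\geq0$ are called \emph{blocks}, and $\lambda^k$ is their \emph{scale}. Their total length is $(16d)^{-k}$.

At each time, $b^*(t,\cdot)$ is zero or a rescaling of one of two fields in $C_c^\infty$. Hence $b^*\in L^\infty_tL^d_x$, and Assumption~\ref{aspt} holds. The drift is supported in $\overline B_{2A}$, and in $\overline B_{A/4}$ during $[0,1/2]$. The closure of $\{t:b^*(t,\cdot)\neq0\}\cup\{0,1\}$ is nowhere dense; we call it the \emph{active set}.

A block of scale $\ell$ beginning at time $u$ is \emph{reached} if $|X_u|\leq\theta\ell$, where $\theta$ is fixed in the next lemma.

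\begin{lemma}\label{lem:hit}
There are $\theta\in(0,1)$ and $m$, depending only on $d$, with the following property. Let $X$ be a solution for a drift that satisfies Assumption~\ref{aspt} and equals $b^*$ at all attraction times. For every $n\geq0$, on $\{|X_0|\leq\theta\}$,
\[
 \mP(\text{some block of generation $n$ is reached}\mid\sF_0)\geq1/2 .
\]
\end{lemma}
\begin{proof}
We argue by induction, the case $n=0$ being trivial. We condition on $\sF_0$ and assume $|X_0|\leq\theta$. Let $\sigma$ be the initial time of the first reached block of generation $n$, with $\sigma=\infty$ if there is none. Put $R:=|X|$ and $T:=\inf\{t:R_t\geq\sqrt\theta\}\wedge\frac14$.

Suppose that $R_S^2\leq28h$ at a stopping time $S\leq1/4$. Some child begins in $[S+h,S+2h]$. By comparison with the Bessel process of dimension $d$, it is reached with conditional probability at least $c_\theta>0$. This constant is independent of $m$, because $\lambda^2/h$ is. The induction hypothesis gives $\mP(\sigma\leq S+3h\mid\sF_S)\geq c_\theta/2$. Applying this at successive such times separated by at least $3h$, we obtain
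\begin{equation}\label{eq:occ}
 \bE\int_0^{T\wedge\sigma}\1_{\{R_t^2\leq28h\}}\dd t\leq6h/c_\theta .
\end{equation}

To compensate for the times without attraction, put
\[
 q(t):=h+\int_0^t\bigl(\tfrac14-d\,\1_{E_a^c}(u)\bigr)\dd u,\qquad U_t:=R_t^2+q(t).
\]
The integral over each cell vanishes, and $h/2\leq q\leq2h$ on $[0,1/2]$. The drift of $R^2$ is $1+2Rv\in[3/2,d]$, and it equals $3/2$ if $t\in E_a$ and $\lambda\leq R\leq1$. Hence the drift of $U$ is at most $7/4$ when $\lambda\leq R\leq1$. With $\gamma:=1/16$, the drift of $U^\gamma$ in this region is at most
\[
 \gamma U^{\gamma-1}\bigl(\tfrac74-\tfrac{15}8R^2/U\bigr).
\]
This is nonpositive if $R^2\geq28h$. If $R^2\leq28h$, the drift of $U^\gamma$ is at most $Ch^{\gamma-1}$. By \eqref{eq:occ},
\[
 \theta^\gamma\,\mP\bigl(R_{T\wedge\sigma}=\sqrt\theta\bigr)\leq(\theta^2+h)^\gamma+Ch^\gamma/c_\theta .
\]
Also $\frac32\bE T\leq\theta$, so $\mP(T=1/4)\leq3\theta$. Thus $\mP(\sigma=\infty)\leq3\theta+\theta^\gamma+o(1)$ as $m\to\infty$, with an error independent of $n$. Choose $\theta$ with $3\theta+\theta^\gamma\leq1/4$, and then take $m$ large.
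\end{proof}

\subsection{Separation estimates}

Fix these $\theta$ and $m$, and put $p:=1/4$. Let $\Phi$ be the flow of $b^*$ from time $1/2$ to time $1$, and let $O$ be the oscillation of $W$ on $[1/2,1]$.

\begin{lemma}\label{lem:pulse}
For all sufficiently large $A$, there are $K,\tau$ and $C_A$ such that, for $x\neq y$,
\[
 \bE\bigl[e^O|\Phi(x)-\Phi(y)|^{-p}\bigr]
 \leq\bigl(e^{-A}+A\1_{\{|x|\wedge|y|>A/2\}}\bigr)|x-y|^{-p}+C_A .
\]
\end{lemma}
\begin{proof}
Assume $|x|\leq|y|$. Put $\xi:=(y-x)/|y-x|$ and $w:=x+W_1-W_{1/2}$. Without noise, the pulse acts by $\Psi(w):=e^{K\omega_A(|w|)J}w$, and
\[
 \varrho:=|\nabla\Psi(w)\xi|=\Bigl|\xi+K\omega_A'(|w|)\frac{w\cdot\xi}{|w|}Jw\Bigr| .
\]
Since $Jw\perp w$, we have $\varrho\geq\min\{1,|w\cdot\xi|/(2A)\}$. The variable $w\cdot\xi$ is Gaussian with variance $1/2$. Hence $\|\varrho^{-p}\|_{L^3}\leq CA^p$ uniformly in $x,\xi,K$, and $\bE[e^O\varrho^{-p}]\leq A/2$ for large $A$.

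On $\{|w|\leq A\}$ we also have $\varrho\geq2K|w\cdot\xi||Jw|-1$. The right-hand side tends to infinity in probability as $K\to\infty$, uniformly in $x$ and $\xi$. If $|x|\leq A/2$, then $\mP(|w|>A)\leq Ce^{-A^2/8}$. By H\"older's inequality,
\[
 \limsup_{K\to\infty}\ \sup_{|x|\leq A/2,\ |\xi|=1}\bE[e^O\varrho^{-p}]\leq CA^pe^{-A^2/24}.
\]
For large $A$ we can therefore fix $K$ so that this supremum is at most $e^{-A}/2$.

The time integrals of the $C^2$ norms of the pulse do not depend on $\tau$ or $E_p$. By Gronwall's inequality, $\Phi$, $\Phi^{-1}$, $\Psi^{-1}$ and $\nabla\Phi$ have Lipschitz constants at most $C_{A,K}$, and
\[
 \Bigl|\frac{|\Phi(y)-\Phi(x)|}{|y-x|}-\varrho\Bigr|\leq C_{A,K}\bigl(|x-y|+\operatorname{osc}_{[1-\tau,1]}W\bigr).
\]
Both quantities compared on the left are at least $1/C_{A,K}$. If $\tau$ and $|x-y|$ are small in terms of $A$ and $K$, the assertion follows without the term $C_A$. For larger $|x-y|$, it follows from the Lipschitz bound on $\Phi^{-1}$.
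\end{proof}

Fix $n\geq1$. Let $W'$ be a Brownian motion whose increments equal those of $W$ outside the blocks of generation $n$, and are independent of $W$ on these blocks. Let $X,Y$ be adapted processes that solve the equation with drift $b^*$ and noises $W,W'$ up to a stopping time $\varsigma$. Put
\[
 V_t:=|X_t-Y_t|^{-p}\1_{\{t<\varsigma\}}\in[0,\infty],\qquad
 O_I:=\max\{\operatorname{osc}_IW,\operatorname{osc}_IW'\}.
\]
The quantity $O_I$ is subadditive under partitions of $I$.

\begin{proposition}\label{prop:sep}
The parameter $A$ and a constant $D\geq1$ can be chosen, depending only on $d$, so that the following holds for every block $I=[t_0,t_1]$ of scale $\ell=\lambda^k$, $0\leq k\leq n$.
\begin{enumerate}[(a)]
\item $\bE[e^{O_I/\ell}V_{t_1}\mid\sF_{t_0}]\leq A^2V_{t_0}+D\ell^{-p}$.
\item If $u$ is the initial time of a block of generation $n$ in $I$, then
\[
 \bE[e^{O_{[u,t_1]}/\ell}V_{t_1}\mid\sF_u]\leq D\ell^{-p}\quad\text{on }\{|X_u|\leq\lambda^n\}.
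\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use downward induction on $k$, and rescale $I$ to $[0,1]$.

Let $k=n$. The two noises are independent on $I$. On $\{\varsigma>1\}$, the points $X_1,Y_1$ are the images of $X_{1/2},Y_{1/2}$ under two independent copies of $\Phi$. The map $\Phi$ is a Gaussian translation over $[1/2,3/4]$, followed by an independent volume-preserving map. Thus $\Phi(y)$ has a density bounded by a dimensional constant. By Cauchy--Schwarz, $\bE[e^{O_I}V_1\mid\sF_0]\leq C$, which gives both assertions.

Now let $k<n$. In case (a), put $u:=0$ and $V^*:=V_0$. In case (b), put $V^*:=0$. All expectations below are conditional on $\sF_u$.

Split $[u,1/2]$ into at most $2m$ pieces: children, the intervals between them and, in case (b), the part after $u$ of the child containing the given block. Between children, the drift has a Lipschitz constant depending only on $d$ and $m$, so $V$ grows by a bounded factor. On whole children we use (a), and on the initial piece in case (b) we use (b). Since $2\leq1/\lambda$ and $\bE e^{2O_{[0,1]}}\leq C$, successive conditioning gives
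\begin{equation}\label{eq:half}
 \Xi:=\bE\bigl[e^{2O_{[u,1/2]}}V_{1/2}\bigr]\leq C_mA^{2m}(V^*+D),
\end{equation}
where $C_m$ depends only on $d$ and $m$. By Lemma~\ref{lem:pulse},
\[
 \bE\bigl[e^{O_{[u,1]}}V_1\bigr]\leq e^{-A}\Xi
 +A\,\bE\bigl[e^{O_{[u,1/2]}}V_{1/2};\ |X_{1/2}|\wedge|Y_{1/2}|>A/2\bigr]+CC_A .
\]

We split the middle term according to whether $X$ or $Y$ visits $\overline B_{A/4}$ during $[u,1/2]$. If one of them does, it afterwards crosses from radius $A/4$ to radius $A/2$ without drift. Then $O_{[u,1/2]}\geq A/4$, and this event contributes at most $Ae^{-A/4}\Xi$. In case (b) such a visit always occurs, at time $u$.

If there is no visit, then no drift acts, and $X_{1/2}-Y_{1/2}=X_0-Y_0+N$ for a centered isotropic Gaussian vector $N$ independent of $\sF_0$. We have $\bE|z+N|^{-2p}\leq C|z|^{-2p}$, uniformly in the variance. By Cauchy--Schwarz, this event contributes at most $CAV^*$.

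Together with \eqref{eq:half}, these bounds give
\[
 \bE\bigl[e^{O_{[u,1]}}V_1\bigr]\leq C_mA^{2m}\bigl(e^{-A}+Ae^{-A/4}\bigr)(V^*+D)+CAV^*+CC_A .
\]
Choose $A$ so that the first coefficient is at most $1/2$ and $CA+1/2\leq A^2$. Lemma~\ref{lem:pulse} then fixes $K,\tau,C_A$. Any $D\geq2CC_A$ that also covers the case $k=n$ closes the induction.
\end{proof}

\subsection{Dense insertion of the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:nowhere}]
Enumerate the open subintervals of $(0,1)$ with rational endpoints as $U_1,U_2,\dots$. We choose inductively a rescaled copy $b_i$ of $b^*$, of scale $\ell_i$, on an interval $I_i=[t_i,t_i+\ell_i^2]\subset U_i$.

The active sets of $b_1,\dots,b_{i-1}$ are closed and nowhere dense. Choose $[t_i-\delta_i,t_i+\delta_i]\subset U_i$ disjoint from them. A Bessel process of dimension $3/2$, started from zero at time $t_i-\delta_i$, is a.s.\ positive at time $t_i$. Take $\ell_i^2\leq\delta_i$ so small that this process visits $[0,2A\ell_i]$ during $I_i$ with probability at most $2^{-i-3}$.

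Put $b:=\sum_ib_i$. At each time at most one term is nonzero. Hence $b$ has the stated regularity, belongs to $L^\infty_tL^d_x$, and satisfies Assumption~\ref{aspt}. It is weakly well-posed by Proposition~\ref{prop:weak}.

Suppose that $X=F(W)$ is a strong solution from $(s,x)$ on $[s,T]$. Choose $j$ with $I_j\subset(s,T)$, and let $t'$ be the right endpoint of $I_j$. Obtain $W^n$ from $W$ by resampling its increments independently on the blocks of generation $n$ of $b_j$, and put $Y^n:=F(W^n)$. The total length of these blocks tends to zero. By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:close}
 Y^n_{t'}-X_{t'}\to0\quad\text{in probability}.
\end{equation}

Let $\varsigma$ be the first time in $I_j$ at which $X$ or $Y^n$ enters one of the cylinders $I_i\times\overline B_{2A\ell_i}$, $i>j$, with $\varsigma=\infty$ if there is none. On $I_j$, both processes have drift $b_j$ up to time $\varsigma$. If $i>j$ and $I_i$ meets $I_j$, then $t_i-\delta_i>t_j$, since $t_j$ belongs to the active set of $b_j$. The lower Bessel comparison gives
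\[
 \mP(\varsigma<\infty\mid\sF_{t_j})\leq2\sum_{i\geq1}2^{-i-3}=\tfrac14 .
\]

By the upper Bessel comparison, $q_0:=\mP(|X_{t_j}|\leq\theta\ell_j)>0$. Let $\Omega_n$ be the event that $\varsigma=\infty$ and $X$ reaches some block of generation $n$ of $b_j$. At the attraction times of $b_j$ we have $b=b_j$, so Lemma~\ref{lem:hit} applies and yields $\mP(\Omega_n)\geq q_0/4$.

Decompose according to the first reached block. The event that a given block is the first one is measurable at its initial time. Proposition~\ref{prop:sep}(b), rescaled to $I_j$, therefore gives
\[
 \bE\bigl[|X_{t'}-Y^n_{t'}|^{-p};\,\Omega_n\bigr]\leq D\ell_j^{-p}\qquad\text{for all }n .
\]
Since $\mP(\Omega_n)\geq q_0/4$, this contradicts \eqref{eq:close}.
\end{proof}

\end{document}
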